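\documentclass[prd,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\newcommand{\scr}{{\rm scr}}
\newcommand{\vn}{\vec\nabla}

\begin{document}

\title{Single transverse-spin asymmetries in forward hadron production:
screening of the Sivers effect by the target}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the contribution of quark-gluon correlations in a polarized proton
to the asymmetry $A_N$ of forward hadrons, for an arbitrary value of $Q_sR$.
Here $Q_s$ is the saturation momentum of the target and $R$ is the distance
between the active quark and the spectators. We work to first order in the
gluon field of the proton and to all orders in that of a Gaussian target, at
finite $N_c$ and without a model for the proton wave function. The final-state
soft-gluon pole and the soft-fermion pole do not measure the usual twist-three
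functions. Instead, each spectator is weighted with a dipole $S$-matrix at its
distance from the quark, adjoint for the first pole and fundamental for the
second. The forward limit of collinear twist-three factorization is recovered
for $Q_sR\to0$. For $Q_sR\gg1$ both poles fall as $1/Q_s^2\propto A^{-1/3}$,
even at transverse momenta far above $Q_s$. The two conflicting results for
the soft-gluon pole in the small-$x$ literature are opposite limits of our
formula.
\end{abstract}

\maketitle

\section{Introduction}

Forward hadrons produced by a transversely polarized proton beam show a large
left-right asymmetry,
\begin{equation}
A_N=\frac{d\sigma^\uparrow-d\sigma^\downarrow}
         {d\sigma^\uparrow+d\sigma^\downarrow}~.
\end{equation}
At RHIC it has been measured on both protons and nuclei. PHENIX finds that the
asymmetry of positive hadrons drops roughly as $A^{-1/3}$ with the mass number
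\cite{PHENIX}, while STAR sees only a weak $A$ dependence for neutral pions at
larger $x_F$ \cite{STAR}. In these kinematics the target is probed at small
$x$, so one needs to know how its gluon field affects each source of $A_N$.

For the Sivers effect \cite{Sivers} this question was first addressed by Boer,
Dumitru and Hayashigaki \cite{BDH}. They folded a Sivers function with the
dipole amplitude of the target and found that higher twists of the target
nearly cancel in $A_N$. Their formula was an ansatz. It does not resolve the
gluon exchange with the spectators which generates the Sivers effect
\cite{BHS,Collins}.

Later calculations included this exchange, and they disagree. Hatta, Xiao,
Yoshida and Yuan \cite{HXYY} found that the final-state soft-gluon pole of
collinear twist-three factorization \cite{ETQS,KQVY} survives multiple
scattering, with no nuclear suppression of its dominant derivative term. They
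also found that the soft-fermion pole \cite{KT} disappears. Zhou \cite{Zhou}
found that color entanglement \cite{RM,SZ} removes the final-state soft-gluon
pole as well, at leading power in the transverse momentum. Neither formula
tends to the full collinear result as the target is made dilute. Kovchegov and
Santiago \cite{KS} let the spectator scatter explicitly, in a quark-diquark
model, and obtained an $A$-independent asymmetry at large transverse momentum.

Here we derive a formula that covers dilute and dense targets alike. The
parameter that separates them is $Q_sR$, where $R$ is the quark-spectator
distance. It is lost if the proton's partons are taken to be collinear from
the start. The quark and the spectator cross the target at different points,
and for $Q_sR\gtrsim1$ their colors are rotated differently before they
exchange a gluon. We keep this separation and obtain the leading power of the
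asymmetry in $1/(kR)$, where $k$ is the transverse momentum of the produced
parton, for any $Q_s$. The result is eqs.~(\ref{main}) and (\ref{maing}).

As in refs.~\cite{HXYY,Zhou}, we work at leading order in $\alpha_s$, in the
eikonal approximation, and to first order in the gluon field of the proton. We
do not consider three-gluon correlations, twist-three fragmentation
\cite{frag} or odderon exchange \cite{odd}, which are separate contributions
to $A_N$.

Section~II introduces the proton matrix elements. Section~III-A describes the
target and sec.~III-B derives the spin-dependent cross section. In sec.~IV we
take the dilute and dense limits and compare with earlier work. Section~V
summarizes the results.

\section{The Sivers effect and the quark-spectator distance}

The proton has a large momentum $P^+$ and transverse spin $\vec S_t$. The unit
vector $\vec n=\vec S_t\times\hat P$ points to the left. For a transverse
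vector we write $v=|\vec v|$ and $v_{R,L}=v^1\pm iv^2$. The coupling is
absorbed into the gluon field, so the kinetic momentum is
$\pi^\mu=p^\mu+A^\mu$.

We use the gauge $A^+=0$ with $\vec A=0$ at $x^-=-\infty$, in which the
incoming target is not affected by the proton.\footnote{For a recent use of
this prescription in a collinear twist-three calculation see
ref.~\cite{Zhou26}.} Fields are Fourier transformed with
$\int dx^-e^{iq^+x^-}$. In terms of $\vec E=\partial_-\vec A$,
\begin{equation}
\vec A(q^+,\vec z)=\frac{i\vec E(q^+,\vec z)}{q^++i\epsilon}~,\qquad
\vec\alpha(\vec z)\equiv\vec E(q^+=0,\vec z)~.
\label{AE}
\end{equation}
The field $\vec\alpha$ is $\vec A$ at $x^-=+\infty$. To first order it is a
gradient, and by Gauss' law $\vn\cdot\vec\alpha$ is proportional to the color
charge per unit area.

Let $\psi_h$ be the good component of the massless quark field with helicity
$h/2$, $h=\pm1$. We denote by $\la\cdots\ra$ the spin-odd part of the proton
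expectation value, integrated over a common transverse translation of all
fields. The normalization is that in which $\sum_h\psi_h^\dagger\psi_h$ gives
the quark density $f_q(x)$. Rotational symmetry and parity imply
\begin{equation}
\vec\Phi(x,\vec z)\equiv\sum_h\la\psi_h^\dagger(xP^+,\vec0)\,
\vec\alpha(\vec z)\,\psi_h(xP^+,\vec0)\ra
=\vn\left[(\vec n\cdot\vec z)\,\bar T(x,z)\right]~.
\label{Phi}
\end{equation}
Define $T=\bar T+\frac z2\partial_z\bar T$. Then $\vec n\,T$ and
$\vec n\,\bar T$ are the averages of $\vec\Phi$ over the circle and over the
disk of radius $z$. Differentiating (\ref{Phi}) gives
\begin{equation}
\hat z\cdot\vec\Phi=(\vec n\cdot\hat z)(2T-\bar T)~,\qquad
\vn\cdot\vec\Phi=2(\vec n\cdot\hat z)\,\partial_zT~.
\label{divPhi}
\end{equation}
At $z=0$ both $T$ and $\bar T$ equal the Qiu-Sterman function $T_F(x)$. It
determines the mean transverse momentum of quarks in semi-inclusive deep
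inelastic scattering (SIDIS) and in the Drell-Yan (DY) process \cite{BMP},
\begin{equation}
\int d^2p\;\vec p\,f^{\rm SIDIS}_{q/p^\uparrow}(x,\vec p)
=-\int d^2p\;\vec p\,f^{\rm DY}_{q/p^\uparrow}(x,\vec p)
=\frac{\vec n}{2}\,T_F(x)~.
\label{moment}
\end{equation}
By (\ref{divPhi}) and Gauss' law, $-\partial_zT\,dz$ is the part of $T_F$ that
comes from charges at distances between $z$ and $z+dz$ from the quark. This is
the lensing picture of ref.~\cite{Burkardt}.

We also need the correlator in which a quark is the soft, displaced parton:
\begin{equation}
n^iH(x,z)=\int\frac{d\phi_z}{2\pi}\sum_h\la\psi_h^\dagger(xP^+,\vec0)\,
(\delta^{ij}-ih\epsilon^{ij})E^j(xP^+,\vec0)\,\psi_h(0,\vec z)\ra~.
\label{H}
\end{equation}
In the conventions of ref.~\cite{KT}, $T_F=-\pi M_NG_F(x,x)$ and
$H(x,0)=-\pi M_N[G_F(0,x)+\tilde G_F(0,x)]$.

We assume that the correlators are smooth in the transverse coordinates, vary
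on a hadronic scale $R$, and vanish as $z\to\infty$. Their short-distance
singularities belong to higher orders in $\alpha_s$. As usual, we take them to
be regular where a momentum fraction passes through zero.

\section{Forward production off a target of arbitrary density}

\subsection{Unpolarized collisions}

The target is a shock wave at $x^+=0$. It multiplies a quark field by the
Wilson line $V$ and a gluon field by the adjoint line $U$, where
$t^aU^{ab}=Vt^bV^\dagger$. We average over a transversely uniform Gaussian
ensemble, for which the fundamental and adjoint dipoles are
\begin{equation}
S_{F,A}(r)=e^{-C_{F,A}\Gamma(r)}~,\qquad
F(k)=\int\frac{d^2r}{(2\pi)^2}\,e^{-i\vec k\cdot\vec r}S_F(r)~.
\end{equation}
$F_A$ is the transform of $S_A$. Both dipoles fall rapidly for $r\gg1/Q_s$. At
small $r$ we allow either $\Gamma\propto r^2\ln(1/r)$, as in the
McLerran-Venugopalan (MV) model \cite{MV}, or $\Gamma\propto r^{2\gamma}$ with
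an anomalous dimension $1/2\le\gamma<1$. Then $F\propto k^{-2-2\gamma}$ at
large $k$, where $\gamma=1$ stands for the MV model. The ensemble is that at
the target momentum fraction $x_2$, and is held fixed in all derivatives below.

At lowest order the operator that annihilates the outgoing quark is
$b_0=V\psi$. The number of quarks per $dx\,d^2k$ is $N_q=f_q(x)F(k)$, and for
gluons $N_g=f_g(x)F_A(k)$. The hadron spectrum is \cite{DHJ}
\begin{equation}
\frac{dN_h}{dy_hd^2p_t}=\int_{x_F}^1dx\,\frac{x}{x_F}
\sum_{a=q,\bar q,g}N_a\!\left(x,\vec k=\frac{x}{x_F}\vec p_t\right)
D_{h/a}\!\left(\frac{x_F}{x}\right)~.
\label{spectrum}
\end{equation}

One further target average will be needed. For a quark at $\vec u$ and a gluon
at $\vec z$ in the amplitude, and a quark at $\vec v$ in its conjugate, it is
\cite{Gauss}
\begin{equation}
W(\vec u,\vec v,\vec z)
=\frac{\left\langle{\rm tr}[V^\dagger(\vec v)t^aV(\vec u)t^b]\,
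U^{ab}(\vec z)\right\rangle}{N_cC_F}
=s(\vec z-\vec u)\,s(\vec z-\vec v)\,e^{\Gamma(\vec u-\vec v)/2N_c}~,
\qquad s\equiv\sqrt{S_A}~.
\label{W}
\end{equation}
Indeed, the three lines form a unique color singlet. The average is therefore
$\exp\sum_{i<j}{\bf t}_i\!\cdot\!{\bf t}_j\,\Gamma_{ij}$, with color products
$1/2N_c$ for the two quark lines and $-N_c/2$ for each quark-gluon pair.

For $k\gg Q_s$ a Fourier transform is dominated by the first non-analytic term
at $r=0$, which is linear in $\Gamma(r)$. Since $S_F\to F$, we have
\begin{equation}
e^{\Gamma(r)/2N_c}\to-c\,F(k)~,\qquad s(r)\to N_c^2\,c\,F(k)~,\qquad
c\equiv\frac1{N_c^2-1}~.
\label{tail}
\end{equation}

\subsection{Polarized collisions and the asymmetry}

We now compute the spin-odd part $\Delta N_q=\la b^\dagger b\ra$, where
$b=b_0+b_1$ and $b_1$ is of first order in the proton's gluon field. The
target average is implied. Interactions before the shock are contained in the
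proton matrix elements, so only $x^+>0$ has to be considered. We write the
formulas for $h=+1$. The other helicity follows from $R\leftrightarrow L$.

\subsubsection{Fields behind the target}

The quark field obeys the light-front Dirac equation
\begin{equation}
p^-\psi=\left[\pi_L\frac1{2p^+}\pi_R-A^-\right]\psi~.
\label{Dirac}
\end{equation}
For an eikonal color current $J^+$, the linearized Yang-Mills equations are
\begin{equation}
(2\partial_+\partial_--\nabla^2)\vec A=-\vn\sigma~,\qquad
\partial_-A^-=\sigma-\vn\cdot\vec A~,\qquad \partial_-\sigma=-J^+~.
\label{YM}
\end{equation}
The observed quark forms in a time $x^+\sim k^+/k^2$. Suppose first that
$k\gg1/R$ and $k\gg Q_s$; the second condition will be removed at the end.
The spectators do not move during this time, and the partons that fuse into
the observed quark propagate freely if their momentum fractions are finite.

This is not so for a parton with $p^+\to0$, whose source is enhanced by
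$1/p^+$. For a soft gluon the source is $\sigma$. For a soft quark we write
$\pi_R\psi=p_R\psi-j$, where $j=-A_R\psi$ is built from energetic partons.
Then (\ref{Dirac}) becomes $(2p^+p^--\vec p^{\,2})\psi=-p_Lj$. At zero plus
momentum the sources in the incoming proton are fixed by the fields:
\begin{equation}
\int dx^-\partial_-\sigma=\vn\cdot\vec\alpha~,\qquad
j(0,\vec z)=p_R\psi(0,\vec z)~.
\label{constraints}
\end{equation}
The first relation is Gauss' law. The second holds because $\pi_R\psi$ is
proportional to the $x^-$ derivative of the bad quark component.

The shock rotates $\vec A$ and $\sigma$ by $U$ \cite{GM}, and hence $\psi$ and
$j$ by $V$. Behind it, each soft field is a static solution plus a free wave:
\begin{align}
\vec A&=\vn\Lambda'+\delta\vec A~,&\Lambda'&=\nabla^{-2}U\sigma~,&
\delta\vec A\big|_{x^+=0}&=U\vec A-\vn\Lambda'~,\nonumber\\
\psi&=\psi'+\delta\psi~,&\psi'&=p_R^{-1}Vj~,&
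\delta\psi\big|_{x^+=0}&=V\psi-\psi'~.
\label{split}
\end{align}
The static gluon has $A^-=0$ and the free one has
$A^-=\vec q\cdot\vec A/q^+$. The static quark has $\pi_R\psi'=0$. We write
$\lambda'=\partial_-\Lambda'$. By (\ref{constraints}),
$\lambda'=\nabla^{-2}(U\,\vn\cdot\vec\alpha)$ at $q^+=0$.

\subsubsection{Amplitudes and phases}

Let a quark of momentum $\ell$ absorb a gluon of momentum $q$. We set
$\ell^+=\xi k^+$ and $q^+=\eta k^+$ with $\xi+\eta=1$, and
$\vec\kappa=\vec\ell-\xi\vec k=\eta\vec k-\vec q$. Negative $\xi$ and $\eta$
are included. Integrating (\ref{Dirac}) over $x^+>0$ gives
\begin{equation}
b_1(k)=\int\frac{d\ell^+d^2\ell}{(2\pi)^3}\,{\cal M}~,\qquad
{\cal M}=\frac{(A_L\ell_R/\xi+k_LA_R)/2k^+-A^-}
{k^--\ell^--q^-+i\epsilon}\;\psi~.
\end{equation}
A free mode has its on-shell minus momentum and a static mode has zero minus
momentum. For the static quark the term with $\ell_R/\xi$ is absent, since it
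stems from $\pi_R\psi$. There are three cases:
\begin{align}
\text{both free:}\quad&{\cal M}=-\left(\frac{A_L}{\kappa_L}
+\xi\frac{A_R}{\kappa_R}\right)\psi~,\label{Mff}\\
\text{static gluon:}\quad&{\cal M}=-\lambda'\left(\frac1{q^++i\epsilon}
+\frac{\ell_R/k_R}{\ell^+-k^+\ell^2/k^2+i\epsilon}\right)\psi~,\label{Msg}\\
\text{static quark:}\quad&{\cal M}=
\frac{A_R\kappa_L-A_Lq_R}{\eta k^2-q^2+i\epsilon}\;\psi'~.\label{Msq}
\end{align}
In (\ref{Mff}) the vertex is $(A_L\kappa_R+\xi A_R\kappa_L)/(2k^+\xi\eta)$ and
the energy denominator is $-\kappa^2/(2k^+\xi\eta)$. For (\ref{Msg}) we used
$\vec A=i\vec q\,\Lambda'$, $\Lambda'=i\lambda'/(q^++i\epsilon)$ and the
identity $q_L\ell_R+\xi k_Lq_R=\xi k^2-\ell^2+\eta k_L\ell_R$.

Only the poles of these amplitudes contribute to $\Delta N_q$. To see this,
note that by (\ref{AE}) each amplitude is $i$ times a kernel acting on
$\vec E\psi$, or on the corresponding sources. If the $i\epsilon$'s are
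replaced by principal values, the kernels for the two helicities are complex
conjugates. By $PT$ invariance the same holds for the spin-odd proton
correlators in momentum space; this is the property that makes $T_F$ and $H$
real. The transform of $W$ is real. The principal-value part of
$\sum_h\la b_0^\dagger b_1\ra$ is thus imaginary and cancels against its
conjugate.

The singularity of (\ref{Mff}) at $\vec\kappa=0$ is integrable and gives no
phase, in agreement with refs.~\cite{HXYY,Zhou}. The only pole in (\ref{Mff})
is that of $\delta\vec A$ at $q^+=0$. It replaces $\delta\vec A$ by
$\frac12\delta\vec\alpha$, where $\delta\vec\alpha=U\vec\alpha-\vn\lambda'$,
and sets $\vec\kappa=-\vec q$. The quark field is then multiplied by
$\vec q\cdot\delta\vec\alpha/q^2$, which in coordinate space is
$i\nabla^{-2}\vn\cdot\delta\vec\alpha=i\nabla^{-2}(\vn U\cdot\vec\alpha)$. We
combine this with the first pole of (\ref{Msg}) and call the sum $b_{\rm I}$.
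The second pole of (\ref{Msg}) and the pole of (\ref{Msq}) give $b_{\rm II}$
and $b_{\rm III}$:
\begin{align}
b_{\rm I}(\vec u)&=i\left[\nabla^{-2}\left(\vn U\cdot\vec\alpha
+\tfrac12U\,\vn\cdot\vec\alpha\right)\right]\!(\vec u)\;b_0(\vec u)~,
\label{bI}\\
b_{\rm II}(k)&=\frac i2\int\frac{d^2q}{(2\pi)^2}\,\frac{\ell_R}{k_R}\,
\lambda'(k^+-\ell^+,\vec q)\,b_0(\ell^+,\vec\ell\,)
\Big|_{\ell^+=k^+\ell^2/k^2}~,\label{bII}\\
b_{\rm III}(k)&=-\frac1{2k_L}\int d^2u\,e^{-i\vec k\cdot\vec u}\,
(UE_L)(k^+,\vec u)\,\psi'(0,\vec u)~.\label{bIII}
\end{align}
In the last line we used $\ell\ll k$, so that the pole lies at $\xi=0$. The
term $b_{\rm II}$ is the final-state soft-gluon pole and $b_{\rm III}$ is the
soft-fermion pole.

\subsubsection{Initial-state terms}

In our gauge past-pointing gauge links are trivial \cite{BMP}. Hence
$b_0^\dagger b_0$ gives
$\int d^2p\,f^{\rm DY}_{q/p^\uparrow}(x,\vec p)F(\vec k-\vec p)$. This is the
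convolution used in ref.~\cite{BDH}, with the DY Sivers function. Expanding in
$\vec p$ and using (\ref{moment}),
\begin{equation}
\Delta N_0=\tfrac12T_F\,\vec n\cdot\vn_kF
=(\vec n\cdot\vec k)\,T_F\frac{\partial F}{\partial k^2}~.
\label{N0}
\end{equation}

Let $G(\vec z)=\frac1{2\pi}\ln z$ and $\vec u=-\vec v=\vec r/2$. The
interference of $b_{\rm I}$ with $b_0$, plus its conjugate, is
\begin{equation}
\Delta N_{\rm I}=i\int\frac{d^2r}{(2\pi)^2}e^{-i\vec k\cdot\vec r}\int d^2z\,
\left[G(\vec z-\vec u)-G(\vec z-\vec v)\right]
\left\{\vn_zW\cdot\vec\Phi+\tfrac12W\,\vn\cdot\vec\Phi\right\}~.
\label{NI}
\end{equation}
The square bracket is already of first order in $r$. We have therefore put
both quark fields at the origin in the proton correlator, at the cost of
corrections in $r/R$.

In the first term we write $\vec\Phi=\vec nT_F+(\vec\Phi-\vec nT_F)$. For the
constant part we integrate by parts and use the symmetry of $W$ under
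$\vec z\to-\vec z$. The $z$ integral becomes
$T_F\,e^{\Gamma(r)/2N_c}\,\vec n\cdot\vec I(\vec r)$, with
\begin{equation}
\vec I(\vec r)=\frac1\pi\int d^2y\,\frac{\vec y}{y^2}\,
s(\vec y)\,s(\vec r-\vec y)~.
\end{equation}
Together with (\ref{N0}) this part gives $(\vec n\cdot\vec k/k^2)\,T_FJ(k)$,
where
\begin{equation}
J(k)=k^2\frac{\partial F}{\partial k^2}
+i\int\frac{d^2r}{(2\pi)^2}\,e^{-i\vec k\cdot\vec r}\,
e^{\Gamma(r)/2N_c}\,\vec k\cdot\vec I(\vec r)~.
\label{J}
\end{equation}
No expansion in $Q_s/k$ has been made in $J$.

In the rest of (\ref{NI}) the region $z\lesssim r$ is power suppressed,
because $\vec\Phi-\vec nT_F=O(z^2)$ and $\vn\cdot\vec\Phi=O(z)$. We may thus
replace the square bracket by $-\vec r\cdot\vec z/(2\pi z^2)$ and $W$ by
$S_A(z)e^{\Gamma(r)/2N_c}$. With (\ref{divPhi}) the $z$ integral is
\begin{equation}
-\frac{\vec n\cdot\vec r}{2}\,e^{\Gamma(r)/2N_c}\int_0^\infty dz
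\left[(2T-\bar T-T_F)\,\partial_zS_A+S_A\,\partial_zT\right]
=\frac{\vec n\cdot\vec r}{2}\,e^{\Gamma(r)/2N_c}\,(\bar T_\scr-T_\scr)~.
\end{equation}
Here we integrated by parts and introduced the screened functions
\begin{equation}
T_\scr(x)=-\int_0^\infty dz\,S_A(z)\,\partial_zT(x,z)~,\qquad
\bar T_\scr(x)=-\int_0^\infty dz\,S_A(z)\,\partial_z\bar T(x,z)~.
\label{Tscr}
\end{equation}
Under the Fourier transform $i\vec r\to-\vn_k$. By (\ref{tail}),
\begin{equation}
\Delta N_0+\Delta N_{\rm I}=\frac{\vec n\cdot\vec k}{k^2}\left[T_FJ
+c\,(\bar T_\scr-T_\scr)\,k^2\frac{\partial F}{\partial k^2}\right]~.
\label{Ninitial}
\end{equation}

\subsubsection{Final-state terms}

In (\ref{bII}) the quark scatters at fixed $k^-$. We therefore regard
$B=k_Rb_0$ as a function of $\vec k$ at fixed $k^-$ and define
\begin{equation}
g(\vec K,\vec q)=\sum_h\la B^\dagger(\vec K+\vec q/2)\,\lambda'(\vec q)\,
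B(\vec K-\vec q/2)\ra~.
\end{equation}
The plus momentum of $\lambda'$ is fixed by those of the two quarks. Since
$\lambda'$ is Hermitian, $g(\vec K,\vec q)^*=g(\vec K,-\vec q)$, so
${\rm Im}\,g$ is odd in $\vec q$. Expanding in $q/k$,
\begin{equation}
k^2\Delta N_{\rm II}=-\int\frac{d^2q}{(2\pi)^2}\,
{\rm Im}\,g(\vec k-\vec q/2,\vec q)
\simeq-\frac12\,\vn_k\Big|_{k^-}\!\cdot\int\frac{d^2q}{(2\pi)^2}\,
i\vec q\,g(\vec k,\vec q)~.
\end{equation}
The last integral is needed only at leading power. It is $k^2$ times the quark
number with an insertion of $\vn\lambda'$ at the position of the quark. The
source of $\lambda'$ sits at $\vec z$ and brings the factor
$W\simeq S_A(z)e^{\Gamma(r)/2N_c}$. Using (\ref{tail}) and (\ref{divPhi}), the
integral equals
\begin{equation}
-c\,k^2F(k)\int d^2z\,\frac{-\vec z}{2\pi z^2}\,S_A(z)\,\vn\cdot\vec\Phi
=-c\,k^2F(k)\,\vec n\,T_\scr(x)~.
\end{equation}
At fixed $k^-$ one has $x\propto k^2$, and so
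\begin{equation}
\Delta N_{\rm II}=c\,\frac{\vec n\cdot\vec k}{k^2}
\left[F\,\frac{\partial}{\partial x}(xT_\scr)
+T_\scr\,k^2\frac{\partial F}{\partial k^2}\right]~.
\label{NII}
\end{equation}

The amplitude (\ref{bIII}) is already of order $1/k$. The inverse of
$\partial_R=\partial_1+i\partial_2$ is the Cauchy kernel, so
(\ref{constraints}) and (\ref{split}) give
\begin{equation}
\psi'(0,\vec u)=\int\frac{d^2z}{2\pi}\,
\frac{V(\vec z)\,\partial_R\psi(0,\vec z)}{u_R-z_R}~.
\end{equation}
Now the quark is at $\vec z$ and the gluon at $\vec u$. For $z\gg r$ the
target average is $W(\vec z,\vec v,\vec u)\simeq s(r)S_F(z)$, and $s(r)$ is
transformed by (\ref{tail}). In polar coordinates
$\partial_R/z_R=z^{-1}(\partial_z+iz^{-1}\partial_\phi)$, and the angular
derivative integrates to zero. Finally,
$E_L/k_L=k^i(\delta^{ij}-i\epsilon^{ij})E^j/k^2$, which is the combination in
(\ref{H}). Adding the conjugate term, we obtain
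\begin{equation}
\Delta N_{\rm III}=-N_c^2c\,\frac{\vec n\cdot\vec k}{k^2}\,F\,H_\scr~,\qquad
H_\scr(x)=-\int_0^\infty dz\,S_F(z)\,\partial_zH(x,z)~.
\label{NIII}
\end{equation}

This pole also changes the gluon spectrum. It converts an on-shell gluon into
a quark of the same momentum, $b_{\rm III}=i{\cal C}a_0$, where $a_0$
annihilates the scattered gluon. The same Hermitian interaction gives
$a_{\rm III}=i{\cal C}^\dagger b_0$. The first-order changes of $b^\dagger b$
and $a^\dagger a$ are therefore equal and opposite. The fusion of a quark and
an antiquark into the observed gluon has no pole at $q^+=0$, since neither of
the fusing fields is a gluon.

\subsubsection{The asymmetry}

Adding (\ref{Ninitial}), (\ref{NII}) and (\ref{NIII}), we find for each quark
or antiquark flavor
\begin{equation}
\Delta N_q=\frac{\vec n\cdot\vec k}{k^2}\left\{T_F\,J(k)+\frac1{N_c^2-1}
\left[F\,\frac{\partial}{\partial x}(xT_\scr)
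+\bar T_\scr\,k^2\frac{\partial F}{\partial k^2}
-N_c^2\,F\,H_\scr\right]\right\}~,
\label{main}
\end{equation}
and for gluons
\begin{equation}
\Delta N_g=\frac{\vec n\cdot\vec k}{k^2}\,\frac{N_c^2}{N_c^2-1}\,F
\sum_{q,\bar q}H_\scr~.
\label{maing}
\end{equation}
For $\vec p_t$ along $\vec n$, $A_N$ is the spectrum (\ref{spectrum}) computed
with $\Delta N_a$, divided by that computed with $N_a$. The soft-fermion pole
thus multiplies $D_{h/q}-D_{h/g}$.

It remains to remove the condition $k\gg Q_s$. The term $T_FJ$ arises from a
field $\vec\alpha$ that is uniform and source-free near the quark, and its
derivation did not need this condition. All other terms involve the sources or
the variation of $\vec\Phi$. For $Q_sR\gg1$ the factor $W$ confines all three
coordinates to a region of size $1/Q_s$. The spin-odd source correlators are
odd under inversion of the transverse plane, so they vanish at coincident
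points. These terms are therefore of order $1/(Q_sR)^2$ relative to $FT_F/k$.
When $Q_s\gtrsim k$ this is a power correction in $1/(kR)$, both in the true
cross section and in (\ref{main}). When $Q_s\ll k$, we have neglected relative
corrections of at most $Q_s/k$ to terms of size $\min[1,(Q_sR)^{-2}]$, and the
product does not exceed $1/(kR)$. Equations (\ref{main}) and (\ref{maing})
thus hold at leading power in $1/(kR)$ for every $Q_s$.

\section{Screening effects on the asymmetry}

We first simplify $J$. Let $F_s$ be the transform of $s$. The transform of
$\vec I$ is
\begin{equation}
-2i\,F_s(k)\int d^2q\,F_s(q)\,\frac{\vec k-\vec q}{(\vec k-\vec q)^2}
=-2i\,\frac{\vec k}{k^2}\,F_s(k)\int_{q<k}d^2q\,F_s(q)~.
\end{equation}
At large $N_c$ this gives
$J=k^2\partial F/\partial k^2+2F\int_{q<k}d^2q\,F$. That is the initial-state
structure obtained in covariant gauge in eq.~(12) of ref.~\cite{Zhou}, where
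it was then neglected. At finite $N_c$ and $k\gg Q_s$ we use (\ref{tail}) and
$\vec I\to\vec r/2$ for $r\to0$. The result is
\begin{equation}
J\simeq N_c^2c\left(k^2\frac{\partial F}{\partial k^2}+2F\right)
=N_c^2c\,(1-\gamma)F~.
\end{equation}
For $k\gg Q_s$ the quark asymmetry is then
\begin{equation}
\frac{\Delta N_q}{N_q}=\frac{\vec n\cdot\vec k}{k^2}\;
\frac{N_c^2\left[(1-\gamma)T_F-H_\scr\right]+\partial_x(xT_\scr)
-(1+\gamma)\bar T_\scr}{(N_c^2-1)\,f_q(x)}~.
\label{largek}
\end{equation}
For comparison, the ansatz of ref.~\cite{BDH} with a SIDIS Sivers function
gives $(1+\gamma)T_F/f_q$ in place of the second fraction.

For a dilute target, $Q_sR\to0$, the screened functions tend to their values
$T_F$ and $H(x,0)$. With the perturbative tail $\gamma=1$ we get
\begin{equation}
\frac{\Delta N_q}{N_q}=-\frac{\vec n\cdot\vec k}{k^2}\;
\frac{T_F-x\,dT_F/dx+N_c^2H(x,0)}{(N_c^2-1)\,f_q(x)}~.
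\label{dilute}
\end{equation}
This can be checked against collinear factorization in the limit
$\hat s\gg-\hat t=k^2$, where the unpolarized $qg$ hard factor is
$2\hat s^2/\hat t^2$. The soft-gluon pole of ref.~\cite{KQVY} is then
dominated by its final-state part. That part has the relative color factor
$-1/(N_c^2-1)$ and multiplies $T_F-x\,dT_F/dx$. It agrees with (\ref{dilute}),
with the overall sign as corrected in ref.~\cite{KQVY11}. The soft-fermion
hard factors in eqs.~(13) and (14) of ref.~\cite{KT} become
\begin{equation}
\hat\sigma_{qg\to q}=-\hat\sigma_{qg\to g}
=\frac{4N_c^2}{N_c^2-1}\,\frac{\hat s^2}{\hat t^3}~.
\end{equation}
In our notation they multiply $\frac12(\vec n\cdot\vec k)H(x,0)$. They
reproduce the last term of (\ref{dilute}) and eq.~(\ref{maing}) in both sign
and normalization.\footnote{Equation (26) of ref.~\cite{HXYY} has the opposite
relative sign between the two poles. Ours can be traced to (\ref{Mff}). For
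collinear incoming partons, $\vec\kappa=\eta\vec k$ if the target strikes the
quark and $\vec\kappa=-\xi\vec k$ if it strikes the gluon. The color weights
of the two cases, $-c$ and $N_c^2c$, must add up to one.}

Away from this limit,
\begin{equation}
T_\scr-T_F=\int_0^\infty dz\,[1-S_A(z)]\,\partial_zT~.
\end{equation}
This correction contains no power of $1/k$. The cancellation of higher twists
observed in ref.~\cite{BDH} concerns powers of $Q_s/k$ and does not extend to
it. Within our approximations, the coefficient of $1/k$ in $A_N$ depends on
the target at any transverse momentum for which the target acts as a shock
wave. This supports the argument of ref.~\cite{Zhou} that color entanglement
is a leading-power effect, but shows that it switches off for a dilute target.
If $T$ is monotonic in $z$, then $T_\scr/T_F$ is an average of $S_A$ with a
positive weight. It then lies between 0 and 1 and decreases as the target is
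made thicker.

For a dense target, $Q_sR\gg1$, only small $z$ matters:
\begin{equation}
T_\scr\simeq2\bar T_\scr\simeq-\partial_z^2T\big|_{z=0}
\int_0^\infty dz\,z\,S_A(z)~,\qquad
H_\scr\simeq-\partial_z^2H\big|_{z=0}\int_0^\infty dz\,z\,S_F(z)~.
\label{dense}
\end{equation}
All three functions fall as $1/Q_s^2$. In the MV model this is $A^{-1/3}$, up
to logarithms. In that model $J/F=O(Q_s^2/k^2)$, so for $k\gg Q_s^2R$ the
whole of (\ref{main}) follows this law.

We can now identify the origin of the disagreement between refs.~\cite{HXYY}
and \cite{Zhou}. In terms of the dipole operator ${\cal D}$, the Fierz
identity gives
\begin{equation}
W=c\left\langle N_c^2\,{\cal D}(\vec u,\vec z)\,{\cal D}(\vec z,\vec v)
-{\cal D}(\vec u,\vec v)\right\rangle~.
\end{equation}
Reference \cite{HXYY} factorizes the product of dipoles. This leaves
$W\to-cS_F(r)$ at large $z$, which amounts to $T_\scr=\bar T_\scr=T_F$. But
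the connected part of the product is of the same order in $N_c$ as the term
that was kept, and by (\ref{W}) it cancels that term for $z\gg1/Q_s$. The
final-state color factor of ref.~\cite{Zhou} is $W$ with $U(\vec z)=1$. It
describes a spectator that misses the target, infinitely far from the quark,
and amounts to $T_\scr=\bar T_\scr=0$. The first result is the limit
$Q_sR\to0$ of the final-state soft-gluon pole and the second is the limit
$Q_sR\to\infty$. The soft-fermion pole, which both papers find to be absent,
disappears only in the second limit.

To see the size of the effect, take $T=T_Fe^{-z^2/R^2}$. By (\ref{divPhi})
this corresponds to a spin-dependent spectator density proportional to
$(\vec n\cdot\vec z)e^{-z^2/R^2}$, as for a Gaussian wave function. Take the
same profile for $H$, and freeze the logarithm of the MV model in
$S_A=e^{-Q_s^2z^2/4}$. With $a=Q_s^2R^2/4$ and $N_c=3$,
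\begin{equation}
\frac{T_\scr}{T_F}=\frac1{1+a}~,\qquad
\frac{\bar T_\scr}{T_F}=1-a\ln\left(1+\frac1a\right)~,\qquad
\frac{H_\scr}{H(x,0)}=\frac1{1+4a/9}~.
\end{equation}
The proton target of ref.~\cite{BDH} has $Q_s=1$~GeV at $x_2=3\times10^{-4}$.
For $R=0.5$~fm this gives $a\simeq1.6$, and the three ratios are $0.38$,
$0.22$ and $0.58$. A six times larger $Q_s^2$ lowers them to $0.09$, $0.05$
and $0.19$. These numbers only illustrate the formula, since a proton is far
from a uniform target. They suggest that neither limit is accurate for forward
$pp$ collisions at RHIC.

\section{Summary}

We have derived the leading-order contribution of quark-gluon correlations to
the forward asymmetry for a Gaussian target of any density. The derivative
term and the soft-fermion pole contain the screened functions (\ref{Tscr}) and
(\ref{NIII}), in which a dipole of the target connects the active parton to
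the spectator. The result reproduces the forward limit of collinear
twist-three factorization for a dilute target. It also contains the
final-state results of refs.~\cite{HXYY} and \cite{Zhou} as opposite limits.

Screening gives a nuclear suppression that approaches $A^{-1/3}$ and persists
at $k\gg Q_s$, where refs.~\cite{HXYY,KS} found none. The power law
(\ref{dense}) relies on a proton wave function that is smooth at short
distances, which the pointlike diquark vertex of ref.~\cite{KS} is not. The
suppression goes in the direction of the PHENIX data, but we have made no fit.
A comparison with either experiment must also include the fragmentation
contribution.

The calculation is not an all-order factorization proof. For $Q_sR\gtrsim1$,
the exchange of several gluons with the spectators can change the values of
the screened functions. Radiative corrections add spectators at distances
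below $1/Q_s$, and these should leave an unscreened remainder of order
$\alpha_s$. Both effects remain to be computed.

\end{document}
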